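\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{assume}[thm]{\bf Assumption}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{proposition}[thm]{\bf Proposition}
\newtheorem{definition}[thm]{\bf Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Global Adaptive Optimal Control of Noisy Polynomial Systems Without an Initial Stabilizing Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the online optimal control of continuous-time polynomial systems that have unknown coefficients and are driven by noise. No stabilizing policy is given, no excitation condition is imposed, and a wrong input may cause finite escape. We show that an event-triggered least-squares controller is globally and robustly stabilizing whenever the candidate plants can be robustly stabilized one by one, with Lyapunov functions of comparable size. We then construct a single controller for all polynomial plants, of any degree, that satisfy a stabilizability condition of this kind. From every initial state, it almost surely avoids finite escape and has regret $O(\sqrt T\log T\log\log T)$ against every cost certified by a relaxed Hamilton-Jacobi-Bellman (HJB) inequality. This includes the optimal cost when the optimal policy is admissible. The exponent $1/2$ cannot be lowered, and the comparability condition cannot be dropped. We exhibit a polynomial family with one unknown parameter in which every plant is robustly stabilizable, yet arbitrarily small noise defeats every adaptive controller.
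\end{abstract}

\begin{IEEEkeywords}
Adaptive optimal control, polynomial systems, global stabilization, input-to-state stability, regret.
\end{IEEEkeywords}

\section{Introduction}
Dynamic programming produces optimal feedback from a model of the plant. Adaptive dynamic programming (ADP) seeks the same feedback from measurements taken while the plant is running. For nonlinear plants, most guarantees hold only on a compact set. Jiang and Jiang \cite{JJ} obtained a global result for polynomial systems. They relaxed the Hamilton-Jacobi-Bellman (HJB) equation to an inequality and implemented a sum-of-squares (SOS) policy iteration with online data.

Their method starts from a policy that is already globally stabilizing. It also needs a rank condition on the data and a plant free of unmeasured disturbances, and its limit is in general suboptimal. The first requirement has a good reason, pointed out in \cite{JJ}: a polynomial plant can escape in finite time while it is being learned. The extension to stochastic systems is left there as future work.

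Adaptive control removes the initial policy in several settings. Lyapunov designs rely on matching, growth, or triangularity conditions \cite{KKK,PP,DADS}, and supervisory schemes on finite families of candidate controllers \cite{HLM,AM}. Data-driven SOS designs need a data set that is already informative \cite{GDT}. The closest work is the regulation-triggered least-squares scheme of Karafyllis, Krstic, and Kontorinaki \cite{KK,BaLSI}. It needs no structural condition, but its theory is for disturbance-free plants. Its proof rests on the fact that each update lowers the dimension of the set of parameters that fit the data exactly, and an arbitrarily small disturbance destroys this property.

The cost of learning is well understood for linear-quadratic problems, where the regret is of order $\sqrt T$ \cite{AS,SF}; see \cite{SHSF} for continuous time. Nonlinear regret bounds have been proved with resets \cite{Kakade}, with matched uncertainty \cite{BTS}, over stable policies \cite{NeoRL}, for globally Lipschitz drifts that contract under every action \cite{CAB}, and for Lipschitz dynamics under persistency of excitation \cite{MHJ}. Finite escape does not arise in these settings. In discrete time, superlinear growth is a real obstruction: the system $x_{t+1}=\theta x_t^b+u_t+w_{t+1}$ cannot be adaptively stabilized if $b\ge4$ \cite{Guo}; see also \cite{LX,Liu}.

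This paper addresses global adaptive optimal control of noisy polynomial systems with no initial policy and no rank condition. The first contribution is a robust stabilization theorem (Theorem \ref{thm:iss}). It covers bounded disturbances of unknown size and white noise, and it assumes no structure on the plant. The dimension count of \cite{BaLSI} is replaced by a count of determinants that is insensitive to noise.

The second contribution is a single controller that knows only the dimensions, the cost, and the noise covariance (Theorem \ref{thm:main}). On every plant satisfying Assumption \ref{ass:stab}, and from every initial state, it achieves square-root regret up to logarithmic factors. It combines the first contribution with optimistic model selection \cite{KB,AS} and with an enumeration in the spirit of \cite{Mart}.

The third contribution consists of two converse results. Our hypotheses ask that the Lyapunov functions of the plants be comparable in size. Theorem \ref{thm:no} shows that both positive theorems are false without this condition. Hence robust stabilizability of each plant does not imply robust adaptive stabilizability, even for polynomial systems in continuous time. Proposition \ref{prop:lower} shows that the exponent $1/2$ is optimal. To our knowledge, Theorems \ref{thm:iss}, \ref{thm:main}, and \ref{thm:no} are the first results of their kind for general polynomial systems. They concern what feedback can achieve, and we make no claim of computational efficiency.

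Section \ref{sec:form} states the problem and treats the case of exact data. Sections \ref{sec:stab} and \ref{sec:opt} develop the stabilizing and the optimizing controller. Section \ref{sec:lim} proves the converse results. Section \ref{sec:app} checks the assumptions on three classes of systems, and Section \ref{sec:conc} concludes.

{\it Notations:} We write $|v|_G^2=v^TGv$. The letter $C$ denotes large constants that may change from line to line. A quantity is $t^{o(1)}$ if it is $O(t^\eta)$ for every $\eta>0$. If $0\prec G\preceq G'$, all eigenvalues of $G^{-1}G'$ are at least one, and so
\begin{equation}
|v|^2_{G'}\le\frac{\det G'}{\det G}\,|v|^2_G. \label{eq:det}
\end{equation}

\section{Problem formulation and preliminaries}\label{sec:form}
\subsection{Problem formulation}
The plant is
\begin{equation}
dx=\big(f(x)+g(x)u+d(t)\big)dt+\Sigma\,dw,\qquad x(0)=x_0, \label{eq:sys}
\end{equation}
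where $x\in\R^n$ is measured, $u\in\R^m$, and $f,g$ are unknown polynomial mappings with $f(0)=0$. The disturbance $d$ is progressively measurable and satisfies $|d|\le\bar d$ for an unknown constant $\bar d$. The process $w$ is a standard Brownian motion, and $\Sigma$ is a known constant matrix of norm $\sigma\ge0$, which may be singular.

Plants of degree at most $K$ can be written as $f+gu=\Phi(x,u)\theta$. Here $\theta\in\R^p$ lists the coefficients, and the matrix of monomials $\Phi$ depends only on $K,n,m$. For a coefficient vector $\vartheta$, let
\[
\A^u_\vartheta V=\nabla V^T\Phi(x,u)\vartheta+\tfrac12\tr(\Sigma^T\nabla^2V\,\Sigma).
\]
The running cost is $r(x,u)=q(x)+|u|_R^2$, with $q\ge0$ a polynomial and $R\succ0$ a constant matrix.

A controller selects $u(t)$ from the past of $x$. Our controllers switch between locally Lipschitz policies. The closed-loop solution is therefore defined up to the first time $\zeta\le\infty$ at which the state escapes or the switchings accumulate.

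\begin{definition}\label{def:adm}
A locally Lipschitz policy $k$ is {\it admissible} for $\vartheta$ if there are an integer $K\ge2$, a number $c\in[0,K]$, and a nonnegative $U\in\mathcal C^2$ such that, on $\R^n$,
\begin{gather}
\A^k_\vartheta U+(U+|\nabla U|^2)/K\le c, \label{eq:hji}\\
|x|^2+|k|^2\le K(U+U^K),\qquad U+|\nabla U|\le K(1+|x|)^K. \label{eq:growth}
\end{gather}
A continuous function $\rho$ is a {\it gauge} for $U$ if
\begin{equation}
\rho/K\le U\le K\rho. \label{eq:gauge}
\end{equation}
\end{definition}

Inequality \eqref{eq:hji} is a Hamilton-Jacobi inequality of $\mathcal H_\infty$ type, and \eqref{eq:growth} says that the data have polynomial size. All three conditions persist when $K$ is increased.

\begin{assume}\label{ass:stab}
The plant has an admissible policy with a gauge $\rho=P^{1/l}$, where $l$ is a positive integer and $P\ge1$ is a polynomial with rational coefficients.
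\end{assume}

The basic example is $\rho=1+|x|^2$. Only existence is assumed. The policy, the gauge, the constants, and the degree of the plant are all unknown. The following test is convenient.

\begin{lemma}\label{le:test}
Let $W\ge1$ be a $\mathcal C^2$ function with polynomially bounded gradient. Suppose that, for some function $D\ge0$ and some $\eta\in(0,1]$,
\[
\A_\vartheta^kW+D\le C,\quad W\le C(1+D),\quad|\nabla W|^2\le CW^{1-\eta}(1+D),\quad|x|+|k|\le CW^C.
\]
Then the locally Lipschitz policy $k$ is admissible, with $U=W^\eta$.
\end{lemma}
\begin{IEEEproof}
By concavity, $\A^k_\vartheta U\le\eta W^{\eta-1}(C-D)$. Also $U+|\nabla U|^2\le2CW^{\eta-1}(1+D)$. Since $W^{\eta-1}\le1$, both \eqref{eq:hji} and \eqref{eq:growth} hold with $c=K$ large.
\end{IEEEproof}

For an admissible policy and any $l\ge1$, the function $\psi=(1+U)^l$ satisfies
\begin{equation}
\A^k_\vartheta\psi\le C-\psi/C, \label{eq:psi}
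\end{equation}
with $C$ depending only on $K,l,\sigma$. Indeed,
\[
\A_\vartheta^k\psi\le l(1+U)^{l-1}\Big(K-\frac{U+|\nabla U|^2}K+\frac{l\sigma^2|\nabla U|^2}{2(1+U)}\Big).
\]
The bracket is at most $-(1+U)/(2K)$ where $U$ is large. Elsewhere $x$ and $\nabla U$ are bounded, by \eqref{eq:growth}.

\subsection{Optimality and stability}
Performance is studied for $d=0$. Noise makes the total cost infinite in general, so we use the cost per unit time. A number $\lambda\ge0$ is a {\it certified cost} for $\vartheta$ if there are an admissible $k$ and a $V\in\mathcal C^2$ with polynomially bounded gradient such that
\begin{equation}
\A^k_\vartheta V+r(x,k)\le\lambda. \label{eq:relax}
\end{equation}
This is the stochastic form of the relaxed HJB inequality of \cite{JJ}. By \eqref{eq:psi}, every admissible policy has a certified cost.

\begin{remark}
If $\Sigma$ has rank $n$, the actual stationary cost $\lambda$ of every admissible policy is certified. Indeed, \eqref{eq:psi} and \cite[Theorem 6.1]{MT} give $|\mathbb E_xr(x(t),k(x(t)))-\lambda|\le Ce^{-t/C}\psi(x)$ for $l$ large. The time integral of $\mathbb E_xr-\lambda$ solves \eqref{eq:relax} with equality, and interior elliptic estimates \cite{GT} bound its gradient polynomially. This standard fact is not used in the proofs.
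\end{remark}

The next assumption is needed only to identify the best certified cost with the optimal one.

\begin{assume}\label{ass:hjb}
The HJB equation $\min_u\{\A^u_\theta V^{\rm o}+r(x,u)\}=\lambda^{\rm o}$ has a solution with $\lambda^{\rm o}\ge0$, $V^{\rm o}\in\mathcal C^2$, and $\nabla V^{\rm o}$ polynomially bounded. The minimizer $k^{\rm o}=-\frac12R^{-1}g^T\nabla V^{\rm o}$ is admissible.
\end{assume}

Under this assumption, It\^o's formula gives, for any controller,
\begin{equation}
\int_0^Tr\,dt-\lambda^{\rm o}T=\int_0^T|u-k^{\rm o}(x)|_R^2dt+V^{\rm o}(x_0)-V^{\rm o}(x(T))+\int_0^T(\nabla V^{\rm o})^T\Sigma\,dw. \label{eq:ver}
\end{equation}
If $|x(t)|=t^{o(1)}$, the last three terms are almost surely at most $T^{1/2+o(1)}$ in size, by Lemma \ref{le:noise} below. Hence no such controller has an average cost below $\lambda^{\rm o}$.

\subsection{Learning from exact data}
For the noise-free problem of \cite{JJ}, the dimension count of \cite{BaLSI} can be combined with optimism to give a short solution.

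\begin{proposition}\label{prop:exact}
Let $\Sigma=0$, $d=0$, and let $q$ be positive definite. Suppose that, for each $\vartheta$ in a known set $\Theta\subset\R^p$, the equation $\min_u\{\nabla V^T\Phi\vartheta+r\}=0$ has a positive definite and proper solution $V_\vartheta\in\mathcal C^1$. Suppose also that these functions are equicontinuous at $x_0$. Then, for each $\epsilon>0$, one controller achieves $x(t)\to0$ and $\int_0^\infty r\,dt\le V_\theta(x_0)+\epsilon$ for all $\theta\in\Theta$.
\end{proposition}
\begin{IEEEproof}
Proceed by trials. At the start $t_i$ of a trial, consider the $\vartheta\in\Theta$ that fit the record exactly, and choose one that minimizes $V_\vartheta(x(t_i))$ to within $\epsilon/3$. Apply an optimal input for $\vartheta$ during a short positive time. If $\vartheta$ still fits, continue with this input forever. Otherwise start a new trial.

Each rejection lowers the dimension of the affine space of exact fits, so there are at most $p$ rejections. The trials can thus be stopped so early that their total cost is at most $\epsilon/3$ and every $V_\vartheta(x)$ stays within $\epsilon/3$ of $V_\vartheta(x_0)$.

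An optimal pair $(\bar x,\bar u)$ for $\vartheta$ minimizes $\int_0^\tau r\,dt+V_\vartheta(x(\tau))$ for every $\tau$. By the maximum principle, it is generated by a polynomial Hamiltonian system, so it is analytic in time. In the accepted trial, $\Phi(\bar x,\bar u)(\theta-\vartheta)$ vanishes on an interval, and hence forever. The plant therefore follows $\bar x$, at the remaining cost $V_\vartheta(x(t_i))\le V_\theta(x(t_i))+\epsilon/3$.
\end{IEEEproof}

This argument tolerates no noise at all. The rest of the paper deals with noisy plants.

\section{Global adaptive stabilization under disturbances and noise}\label{sec:stab}
In this section, $C$ depends only on $K,n,m,\sigma$.

\subsection{Two estimates}
The first estimate is the self-normalized bound of \cite{PKL,APS}, made uniform in the starting time. It is proved in the Appendix.

\begin{lemma}\label{le:noise}
Let $\Psi(t)\in\R^{n\times p}$ be progressively measurable and locally bounded on $[0,\zeta)$. Let $G_{s,t}=\int_s^t\Psi^T\Psi\,d\tau$ and $\delta\in(0,1)$. With probability at least $1-\delta$, for all $v\in\R^p$ and $0\le s\le t<\zeta$,
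\[
\Big|v^T\!\!\int_s^t\Psi^T\Sigma\,dw\Big|\le2\sigma\Lambda_t^{1/2}\,|v|_{2I+G_{s,t}},\qquad
\Lambda_t=(p+4)\log(2+\tr G_{0,t})+2\log\frac1\delta .
\]
\end{lemma}

Suppose next that, on certain time intervals, we apply $u=k(x)$, where $(\vartheta,k,U)$ satisfies \eqref{eq:hji} and is changed only at stopping times. Apply Lemma \ref{le:noise} with $\Psi=\nabla U(x)$ on these intervals and $\Psi=0$ elsewhere.

\begin{lemma}\label{le:iss}
On the resulting event, for every interval $[s,t]$ during which one triple $(\vartheta,k,U)$ is in use,
\[
U(x(t))\le e^{-(t-s)/K}U(x(s))+K\int_s^t|\Phi(\theta-\vartheta)|^2d\tau+C(c+\bar d^{\,2}+\sigma\Lambda_t).
\]
\end{lemma}
\begin{IEEEproof}
Let $M_t=\int_0^t\Psi^T\Sigma\,dw-\frac1{2K}\int_0^t|\Psi|^2d\tau$. By It\^o's formula, \eqref{eq:hji}, and Young's inequality,
\[
dU\le\big(c-U/K+K|\Phi(\theta-\vartheta)|^2+K\bar d^{\,2}\big)dt+dM.
\]
For $\tau\le t$, Lemma \ref{le:noise} gives $M_t-M_\tau\le2K\sigma^2\Lambda_t+1/K$, and $M_t-M_\tau\le0$ if $\sigma=0$. In both cases $M_t-M_\tau\le C\sigma\Lambda_t$. Integration by parts gives
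\[
\int_s^te^{-(t-\tau)/K}dM_\tau=e^{-(t-s)/K}(M_t-M_s)+\frac1K\int_s^te^{-(t-\tau)/K}(M_t-M_\tau)\,d\tau,
\]
which is an average of such increments. Variation of constants completes the proof.
\end{IEEEproof}

\subsection{Event-triggered least-squares control}
\begin{assume}\label{ass:class}
The vector $\theta$ belongs to a known set $\Theta$ of coefficient vectors of degree and norm at most $K$. For each $\vartheta\in\Theta$, an admissible policy $k_\vartheta$ is known. The constants $K,c$ and the known gauge $\rho$ are the same for all $\vartheta\in\Theta$.
\end{assume}

The functions $U_\vartheta$ may all be different, and neither $k_\vartheta$ nor $U_\vartheta$ needs to be continuous in $\vartheta$. Put
\[
b=K(K+1),\qquad N=2pb,\qquad B=2K^2,\qquad H=2KN\log B.
\]
Since $f(0)=0$, conditions \eqref{eq:growth} and \eqref{eq:gauge} imply
\begin{equation}
\tr(\Phi^T\Phi)\le C(\rho+\rho^b)\quad\text{when }u=k_\vartheta(x). \label{eq:phi}
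\end{equation}
Fix $\epsilon>0$ and a sequence dense in $\Theta$. The controller stores an estimate $\vartheta$ and a scalar $y>0$, and it works in rounds.

\medskip\noindent{\bf Algorithm 1.}
\begin{enumerate}
\item[1)] {\it Initialization:} At the starting time $s$, choose $y(s)>0$ with $y(s)\ge\rho(x(s))$. Let $\vartheta$ be the first term of the sequence, and open a round.
\item[2)] {\it Control:} Between events, apply $u=k_\vartheta(x)$ and let $\dot y=-y/K$. Compute $G=\int\Phi^T\Phi\,dt$ and $Z=\int\Phi^Tdx$ over the current round.
\item[3)] {\it Update:} An {\it alarm} occurs when $\rho(x)$ reaches $By$. A {\it timeout} occurs when the round has lasted $H$. At either event, replace $y$ by $By$. Replace $\vartheta$ by the first term of the sequence at which $Q(\vartheta)=|\vartheta|_G^2-2\vartheta^TZ$ is within $\epsilon$ of $\inf_\Theta Q$.
\item[4)] {\it Reset:} Close the round at its $N$th alarm or at its timeout, whichever comes first, and open a new one.
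\end{enumerate}
Simultaneous events count as one. If $\Sigma=0$ and $\Theta$ is compact, we also allow $\epsilon=0$, with an exact minimizer of $Q$. Define
\[
\ell(t)=\log\Big(e+t+\sup_{\tau\le t}|x(\tau)|\Big),\qquad
\nu(t)=c+\epsilon+\bar d^{\,2}+\sigma\Big(\ell(t)+\log\frac1\delta\Big).
\]

\begin{thm}\label{thm:iss}
Under Assumption \ref{ass:class}, the following hold for every $x_0$ and every $\delta\in(0,1)$.
\begin{enumerate}
\item[1)] Let Algorithm 1 be run on disjoint intervals whose endpoints are stopping times, with any controller in between. With probability at least $1-\delta$, at every time $t<\zeta$ in a run started at time $s$,
\begin{equation}
\rho(x(t))\le By(t)\le C\big(e^{-(t-s)/(2K)}y(s)+\nu(t)+\nu(t)^2\big). \label{eq:run}
\end{equation}
\item[2)] If Algorithm 1 is run from time $0$ onward, then $\zeta=\infty$ almost surely, and \eqref{eq:run} holds with $\nu(t)$ replaced by
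\[
\nu_0(t)=c+\epsilon+\bar d^{\,2}+\sigma\log\big((e+t+y(0))/\delta\big).
\]
\item[3)] If moreover $\sigma=c=\epsilon=0$, $\rho=|x|^2$, and $y(0)=|x_0|^2>0$, then
\[
|x(t)|\le C\big(e^{-t/(4K)}|x_0|+\bar d+\bar d^{\,2}\big),\qquad t\ge0.
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof}
1) Apply Lemma \ref{le:noise}, with $\delta/2$, to $\Phi$ and to $\nabla U_\vartheta$, both set to zero outside the runs. We work on the resulting event. By \eqref{eq:growth}, $\sigma\Lambda_t\le C\nu(t)$ in both cases. By construction, $\rho(x)\le By$ throughout a run, and $\rho(x)\le y$ at its start and just after each event.

We claim that, if a round opens with $y=y_0$ at time $t_0$ and contains $N$ alarms $t_1<\dots<t_N$, then
\begin{equation}
y_0\le C(\nu+\nu^2),\qquad\text{where }\nu=\nu(t_N). \label{eq:key}
\end{equation}
Let $\vartheta_i$ be the estimate used on $[t_i,t_{i+1})$, let $v_i=\vartheta_i-\theta$, and let $G_i=\int_{t_0}^{t_i}\Phi^T\Phi\,dt$.

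i) {\it Each estimate fits the past.} We have
\[
\epsilon\ge Q(\vartheta_i)-Q(\theta)=|v_i|^2_{G_i}-2v_i^T\int_{t_0}^{t_i}\Phi^T\big(d(t)\,dt+\Sigma\,dw\big).
\]
Since $t_i-t_0\le H$ and $|v_i|\le2K$, the number $z=|v_i|_{G_i}$ satisfies
\[
z^2\le\epsilon+2z\sqrt H\,\bar d+4\sigma\Lambda_{t_i}^{1/2}(8K^2+z^2)^{1/2}.
\]
Hence $z^2\le C\nu$. This also holds for $i=0$, because $G_0=0$. For every $\mu>\nu$ we obtain
\begin{equation}
|v_i|^2_{\mu I+G_i}\le C\mu,\qquad0\le i<N. \label{eq:past}
\end{equation}

ii) {\it Each alarm reveals a large error.} Let $y^-$ be the value of $y$ just before $t_{i+1}$. By \eqref{eq:gauge} and Lemma \ref{le:iss},
\[
2K^2y^-=\rho(x(t_{i+1}))\le K^2y^-+K^2|v_i|^2_{G_{i+1}}+C\nu.
\]
Also $y^-\ge e^{-H/K}y_0$. So either $y_0\le C\nu$, which gives \eqref{eq:key}, or
\begin{equation}
|v_i|^2_{G_{i+1}}\ge y_0/C,\qquad0\le i<N. \label{eq:future}
\end{equation}

iii) {\it Counting determinants.} Assume \eqref{eq:future}. By \eqref{eq:det} and \eqref{eq:past}, each alarm multiplies $\det(\mu I+G_i)$ by at least $y_0/(C\mu)$. During the round $\rho\le B^Ny_0$, so \eqref{eq:phi} gives $\tr G_N\le C(y_0+y_0^b)$. Therefore
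\[
\Big(\frac{y_0}{C\mu}\Big)^N\le\det\Big(I+\frac{G_N}\mu\Big)\le\Big(1+\frac{Cy_0}\mu(1+y_0)^{b-1}\Big)^p.
\]
If $y_0\ge\mu$, this yields $(y_0/\mu)^{N-p}\le C(1+y_0)^{p(b-1)}$. Since $N-p\ge2p(b-1)$, we get $y_0\le C\mu(1+y_0)^{1/2}$. The last inequality is also true if $y_0<\mu$. Letting $\mu\downarrow\nu$ proves \eqref{eq:key}.

Every round contains at most $N$ events, so $y(t)\le B^Ne^{-(t-t_0)/K}y_0$ during the round and at its end. A round with fewer than $N$ alarms lasts $H$. Since $B^N=e^{H/(2K)}$, it ends with $y\le e^{-H/(2K)}y_0$. A round with $N$ alarms ends with $y\le C(\nu+\nu^2)$, by \eqref{eq:key}. As $\nu(\cdot)$ is nondecreasing, induction shows that at the opening $t$ of every round
\[
y(t)\le\max\big\{e^{-(t-s)/(2K)}y(s),\;C(\nu(t)+\nu(t)^2)\big\}.
\]
This gives \eqref{eq:run}.

2) If $\sigma=0$, then $\nu=\nu_0$. Otherwise, let $Y=\sup_{[0,t]}y$. By \eqref{eq:growth}, $\ell(t)\le\log(e+t)+C\log(e+Y)$. Then \eqref{eq:run} gives $Y\le C(y(0)+\nu_0^2+\log^2(e+Y))$, so that $Y\le C(y(0)+\nu_0^2)$. It follows that $\nu\le C\nu_0$.

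In particular, $x$ and $y$ are bounded on bounded intervals. Each event multiplies $y$ by $B$, so events cannot accumulate. Thus $\zeta=\infty$ with probability at least $1-\delta$, and $\delta$ is arbitrary.

3) This is a special case of 2).
\end{IEEEproof}

\begin{remark}
For $d=0$, an estimate of the type in 3) is proved in \cite[Theorem 4.3 of the arXiv version]{BaLSI}, also for nonpolynomial plants. The idea of triggering a least-squares update by the growth of the state is taken from \cite{KK,BaLSI}. What is new is the bound \eqref{eq:key}, which makes the scheme robust.
\end{remark}

\section{Global adaptive optimal control for unknown polynomial systems}\label{sec:opt}
Let $d=0$. We now discard all prior knowledge of the plant. Divide $[4,\infty)$ into epochs $[T,2T)$ with $T=4,8,16,\ldots$, and put
\[
L_T^-=\exp\big((\log T)^{1/4}\big),\qquad L_T^+=\exp\big((\log T)^{1/2}\big).
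\]
Both radii are $T^{o(1)}$, and both eventually exceed every power of $\log T$.

The controller has two modes, and it starts in the {\it stabilizing mode}. It enters the {\it learning mode} when $t\ge4$ and $|x|\le L_T^-$, and it returns to the stabilizing mode when $|x|$ reaches $L_T^+$. Here $T$ always refers to the current epoch.

\subsection{The two modes}
For a gauge $\rho$ as in Assumption \ref{ass:stab} and $K\ge2$, let $\Theta(\rho,K)$ consist of all $\vartheta$ of degree and norm at most $K$ for which \eqref{eq:hji}--\eqref{eq:gauge} can be satisfied with $c=K$. For each nonempty class, fix a dense sequence and a policy for each of its terms. List these countably many classes as $\Theta_1,\Theta_2,\ldots$, with every class occurring infinitely often.

\medskip\noindent{\bf Stabilizing mode.} The controller keeps an index $j$, which is initially $1$ and is never reset. On entering the mode at time $s$, it starts a run of Algorithm 1 for $\Theta_j$, with $\epsilon=1$ and $y(s)=\rho(x(s))$. It monitors the inequality
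\begin{equation}
|x(t)|<j\,e^{-(t-s)/j}(2+|x(s)|)^j+j\,\ell(t)^j. \label{eq:guard}
\end{equation}
When \eqref{eq:guard} fails, $j$ is increased by one and a new run is started.

\medskip
A {\it design of level $K$} is a tuple $(\vartheta,k,U,V,\lambda)$, with $\lambda\ge0$, that satisfies \eqref{eq:hji} with $c=K$, \eqref{eq:growth}, and \eqref{eq:relax}. We require that $\vartheta$ have degree and norm at most $K$, and that $|V|+|\nabla V|\le K(1+|x|)^K$. Fix a list of such designs whose pairs $(\vartheta,\lambda)$ are dense among the pairs of all designs of level $K$. The list is nonempty for large $K$, as the plant $f=-x$, $g=0$ shows.

\medskip\noindent{\bf Learning mode.} The epoch $[T,2T)$ uses a level $K=K(T)$, specified below.
\begin{enumerate}
\item[1)] {\it Collect online data:} Compute $G=\int\Phi^T\Phi\,dt$ and $Z=\int\Phi^Tdx$ over the time spent in the learning mode during this epoch.
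\item[2)] {\it Confidence set:} With $\Lambda=(p+4)\log(2+\tr G)+2\log T$, put
\[
\mathcal E=\big\{\vartheta:\ |\vartheta-(I+G)^{-1}Z|_{I+G}<K+1+3\sigma\Lambda^{1/2}\big\}.
\]
\item[3)] {\it Policy selection:} Select a design at time $T$, and again whenever $\det(I+G)$ has doubled since the last selection. Among the listed designs with $\vartheta\in\mathcal E$, take the first whose $\lambda$ is within $T^{-1/2}$ of the infimum. If there is none, take the first design of the list. Apply $u=k(x)$.
\end{enumerate}
The optimistic choice and the doubling rule follow \cite{AS}. No exploration signal is added.

\subsection{Forward completeness}
\begin{lemma}\label{le:fc}
Under Assumption \ref{ass:stab}, almost surely $\zeta=\infty$, the index $j$ is eventually constant, and $|x(t)|=t^{o(1)}$. Moreover, a run in progress at time $t$ has lasted $O(\log t)$.
\end{lemma}
\begin{IEEEproof}
In this proof, $C$ may be random. The plant belongs to some class $\Theta(\rho,K)$. Apply Theorem \ref{thm:iss} 1) to the runs that use this class. Almost surely, \eqref{eq:run} holds for some $\delta>0$. By \eqref{eq:growth} and \eqref{eq:gauge}, all these runs satisfy
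\[
|x(t)|\le Ce^{-(t-s)/C}(2+|x(s)|)^C+C\ell(t)^C
\]
with one finite $C$. The class occurs at some index $j>C$, and \eqref{eq:guard} cannot fail at that index. So $j$ is bounded on $[0,\zeta)$.

Hence all but finitely many runs start with $|x|=L_T^+$. In the learning mode $|x|\le L_T^+$. By \eqref{eq:guard}, the number $X=\sup_{[0,t]}|x|$ satisfies $X\le C(L_T^+)^C+C\log^C(e+t+X)$, where we take $T=4$ if $t<4$. Therefore
\begin{equation}
\sup_{[0,t]}|x|\le C(L_T^+)^C,\qquad t<\zeta. \label{eq:sup}
\end{equation}

Suppose $\zeta<\infty$. Only finitely many classes and levels are used before $\zeta$, so $u$ and the drift are bounded. Thus $x$ has a limit at $\zeta$, and the mode changes only finitely often. In each epoch $G$ is bounded, so there are finitely many policy selections. In each run, timeouts are at least $H$ apart, and every alarm multiplies $y$ by $B$ and leaves $y=\rho(x)$, which is bounded. So each run has finitely many events. This contradicts $\zeta<\infty$.

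By \eqref{eq:sup}, $|x(t)|=t^{o(1)}$ and $\ell(t)=O(\log t)$. For large $t$ we thus have $j\ell(t)^j\le L_T^-/2$. A run in progress has $|x(t)|>L_T^-$, so the first term on the right of \eqref{eq:guard} exceeds one. Together with \eqref{eq:sup}, this gives $t-s=O(\log t)$.
\end{IEEEproof}

\subsection{Online performance}
A {\it visit} is a maximal interval of an epoch spent in the learning mode.

\begin{lemma}\label{le:learn}
There are constants $C_K,T_K$, depending only on $K,n,m,\sigma$, with the following property. Let an epoch with $T\ge T_K$ use the level $K$, and let the true plant have a design of level $K$ with cost $\lambda^*$. Then there is an event of probability at least $1-4/T$, not depending on that design, on which the epoch has at most $C_K\log T$ visits and
\[
\int_{\mathcal T}\big(r(x,u)-\lambda^*\big)d\tau\le C_K\sqrt T\log T,\qquad T\le t\le2T.
\]
Here $\mathcal T$ is the set of times in $[T,t)$ spent in the learning mode.
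\end{lemma}
\begin{IEEEproof}
Let $(\vartheta,k,U,V,\lambda)$ be the current design, $\psi=(1+U)^{K^2}$, and $L=L_T^+$. In the learning mode, $\Phi$, $U$, $\psi$, $V$, and the gradients of the last three are bounded by $CL^C$. Apply Lemma \ref{le:noise} with $\delta=1/T$ to $\Phi$, $\nabla U$, $\nabla\psi$, and $\nabla V$, set to zero outside the visits of this epoch. All four quantities $\Lambda_t$ are at most $C\log T$. We work on the resulting event and increase $T_K$ as needed.

i) {\it Model error.} We have $(I+G)^{-1}Z-\theta=(I+G)^{-1}(\int\Phi^T\Sigma\,dw-\theta)$. By Lemma \ref{le:noise}, the $(I+G)$-norm of this vector is at most $3\sigma\Lambda^{1/2}+K$. So $\theta$ lies in the open set $\mathcal E$. By density, every selected design satisfies
\begin{equation}
\lambda\le\lambda^*+T^{-1/2} \label{eq:optim}
\end{equation}
and, when it is selected, $|\vartheta-\theta|^2_{I+G}\le C\log T$. By \eqref{eq:det}, the latter quantity at most doubles before the next selection. Since $\log\det(I+G)\le C\log T$, there are at most $C\log T$ selections. Summing over them gives
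\begin{equation}
\int_{\mathcal T}|\Phi(\theta-\vartheta)|^2d\tau\le C\log^2T. \label{eq:energy}
\end{equation}

ii) {\it Number of visits.} Consider a visit that starts with $|x|\le L_T^-$ and contains no selection. By Lemma \ref{le:iss} and \eqref{eq:energy}, $U\le C(L_T^-)^K+C\log^2T$ throughout. For $T\ge T_K$, \eqref{eq:growth} then gives $|x|\le L_T^+/2$, so this visit lasts until the end of the epoch. Hence every visit other than the first and the last contains a selection. It follows that there are at most $C\log T$ visits, and that $\mathcal T$ splits into at most $C\log T$ intervals with constant design.

iii) {\it Cost.} Let $F$ be $\psi$ or $V$. Apply It\^o's formula on each of these intervals, and add. We bound the model error by \eqref{eq:energy} and the Cauchy-Schwarz inequality, and the stochastic integral by Lemma \ref{le:noise}. This gives
\begin{equation}
-\int_{\mathcal T}\A_\vartheta^kF\,d\tau\le C\Big(L^C+\Big(\int_{\mathcal T}|\nabla F|^2d\tau\Big)^{1/2}\Big)\log T. \label{eq:ito}
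\end{equation}
For $F=\psi$, the right side is at most $CL^C\sqrt T\log T\le T$. So \eqref{eq:psi} gives $\int_{\mathcal T}\psi\,d\tau\le CT$. By \eqref{eq:growth}, $|\nabla V|^2\le C\psi$. Taking $F=V$ in \eqref{eq:ito} and using \eqref{eq:relax}, we get $\int_{\mathcal T}(r-\lambda)d\tau\le C\sqrt T\log T$. The lemma follows from \eqref{eq:optim}.
\end{IEEEproof}

Choose $K(T)$ nondecreasing, with all lists nonempty. Let it tend to infinity so slowly that $T\ge T_{K(T)}$ and $C_{K(T)}\le\log\log T$ for all large $T$. This completes the controller. It depends only on $n$, $m$, $\Sigma$, and $r$.

\begin{thm}\label{thm:main}
For every polynomial plant satisfying Assumption \ref{ass:stab} and every $x_0\in\R^n$, the following hold almost surely under this controller.
\begin{enumerate}
\item[1)] The solution exists for all $t\ge0$, switchings do not accumulate, and $|x(t)|=t^{o(1)}$.
\item[2)] For every certified cost $\lambda$ of the plant,
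\[
\int_0^tr(x,u)\,d\tau\le\lambda t+O\big(\sqrt t\,\log t\,\log\log t\big).
\]
\item[3)] Under Assumption \ref{ass:hjb}, 2) holds with $\lambda=\lambda^{\rm o}$. Moreover,
\[
\lim_{t\to\infty}\frac1t\int_0^tr(x,u)\,d\tau=\lambda^{\rm o},\qquad\int_0^t|u-k^{\rm o}(x)|_R^2\,d\tau\le t^{1/2+o(1)}.
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof}
1) This is Lemma \ref{le:fc}.

2) For all large $T$, the plant has a design of level $K(T)$ with cost $\lambda$. The probabilities $4/T$ are summable over the epochs. By the Borel-Cantelli lemma, the conclusions of Lemma \ref{le:learn} hold in all but finitely many epochs.

Such an epoch meets $O(\log^2T)$ runs of the stabilizing mode. By Lemma \ref{le:fc}, each spends a time $O(\log T)$ in the epoch. Since $j$ is bounded, $|u|$ is bounded in this mode by a fixed polynomial in $|x|$. The stabilizing mode therefore costs $T^{o(1)}$ per epoch. As $\lambda\ge0$, the integral of $r-\lambda$ over any initial part of the epoch is at most $\sqrt T\log T\log\log T+T^{o(1)}$. Summing over the epochs with $T\le t$ proves 2).

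3) The cost $\lambda^{\rm o}$ is certified. Combine 1) and 2) with \eqref{eq:ver}.
\end{IEEEproof}

\section{Limits of adaptation}\label{sec:lim}
In this section a controller is any nonanticipative rule for which the closed loop has a unique solution up to its escape time.

\subsection{The gauge condition cannot be dropped}
Let $h=1+x_1^2+x_2^2$ and $\omega=h^{72}$. For a scalar parameter $\theta$, consider
\begin{equation}
\begin{aligned}
\dot x_1&=\omega(x_2-x_1),&\qquad dx_4&=\big(-\omega x_4+(\theta-x_5)x_1^{216}+d(t)\big)dt+\sigma\,dw,\\
\dot x_2&=\omega(x_3-x_2),&\dot x_5&=h^{36}(1+x_3^2)x_6,\\
\dot x_3&=\omega(x_4^2+x_6^2-x_3),&\dot x_6&=u.
\end{aligned}\label{eq:bad}
\end{equation}
The state $x_5$ is a guess for $\theta$. A wrong guess feeds $x_3$ through $x_4$, and a correction feeds $x_3$ through $x_6$. The resulting growth of $x_2$ demands a more precise guess before $x_1$ has grown enough to reveal it. This brings into continuous time the mechanism behind the discrete-time results \cite{Guo,LX}.

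\begin{thm}\label{thm:no}
The family \eqref{eq:bad} with $|\theta|\le1$ has the following properties.
\begin{enumerate}
\item[1)] For each $\sigma\ge0$, every plant has a polynomial admissible policy, with $K$ and $c$ independent of $\theta$.
\item[2)] Let $\sigma=0$ and $\bar d>0$. There is an $x_0$ such that, for every controller, some $\theta$ and some $|d|\le\bar d$ cause escape by time $1$.
\item[3)] Let $\sigma>0$ and $d=0$. There is an $x_0$ such that, for every controller, some $\theta$ causes escape by time $1$ with probability greater than $1/2$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
A prime denotes differentiation along the drift, with $d=0$, in the time $\tau=\int\omega\,dt$.

1) Put $\xi=h^{36}(x_5-\theta)$ and $z=x_6+36\xi+\xi^3$. We have $h'\le x_3^2$ and $\xi'=(1+x_3^2)x_6+36\xi h'/h$. At points where $z=0$, therefore,
\begin{gather*}
\xi\xi'\le-\xi^2-\xi^4,\qquad(x_4^4)'\le-x_4^4+\xi^4,\\
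(x_1^2+x_2^2+x_3^2)'\le-\tfrac14(x_1^2+x_2^2+x_3^2)+C(x_4^4+\xi^4+\xi^{12}).
\end{gather*}
The second inequality uses $x_1^{216}\le h^{108}$. For suitable constants $C_1,C_2\ge1$, the polynomial
\[
W_0=x_1^2+x_2^2+x_3^2+C_1x_4^4+C_2(\xi^4+\xi^{10})
\]
thus satisfies $W_0'\le-(W_0+\xi^{12})/C$ where $z=0$.

Let $W=1+W_0+z^2$. The drift of $W$ equals the drift of $W_0$ at $z=0$, plus $z(2u+P_1)$ for some polynomial $P_1(x)$. Take $k=-(P_1+z|\nabla z|^2)/2$. The It\^o term is $6\sigma^2C_1x_4^2$. Hence $\A_\theta^kW+D\le C$, where
\[
D=\omega(W_0+\xi^{12})/C+z^2|\nabla z|^2.
\]
Since $|\nabla z|\ge1$, we have $W\le C(1+D)$. Since $|\nabla\xi|^2\le C\xi^2+\omega$, we also have
\[
|\nabla W|^2\le C\big(W_0+x_4^6+(\xi^6+\xi^{18})(\xi^2+\omega)+z^2|\nabla z|^2\big)\le CW^{4/5}D.
\]
Finally, $|x|^2\le CW$. So Lemma \ref{le:test} applies with $\eta=1/5$, uniformly in $|\theta|\le1$.

2) Take $x_0=(0,Y_0,0,0,0,0)^T$ with $Y_0$ large. The states $x_1,x_2,x_3$ remain nonnegative. Call a time {\it critical of size $Y$} if $x_2=Y$ at that time and $x_1\le2Y^{1/7}$ up to that time. Time $0$ is critical of size $Y_0$.

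{\it Claim.} Suppose that $|x_5-\theta|\ge Y^{-36}$ at a critical time of size $Y\ge Y_0$, and that $d=0$ afterwards. Then, within a further time $C/Y$, the state escapes or there is a critical time of size at least $2Y$.

To prove this, assume there is no escape. Let $M_i=2^iY$, and let $\tau_i$ be the first time, from the critical time onward, at which $x_2=M_i$. Fix $i$ with $\tau_i<\infty$, and write $M=M_i$. On $[\tau_i,\tau_i+1]$ we have $x_2\ge M/e$. For $\tau$ in this interval, the equation of $x_3$ gives
\begin{equation}
\sup_{[\tau_i,\tau]}x_3\le e\,x_3(\tau),\qquad\int_{\tau_i}^\tau(x_4^2+x_6^2)\le e\,x_3(\tau). \label{eq:load}
\end{equation}
Since $x_5'=(1+x_3^2)x_6/h^{36}$, it follows that
\begin{equation}
x_3(\tau)\le(2M)^{14}\quad\Longrightarrow\quad\int_{\tau_i}^\tau|x_5'|\le CM^{28+7-72}=CM^{-37}. \label{eq:frozen}
\end{equation}

Suppose that $\tau_l\le\tau_{l-1}+1$ and $x_3(\tau_l)\le M_l^{14}$ for $1\le l\le i$. We show that $\tau_{i+1}\le\tau_i+1$. If not, then $x_1,x_2\le2M$ on $[\tau_i,\tau_i+1]$. Since $x_2(\tau+s)\ge se^{-s}x_3(\tau)$, we get $x_3(\tau_i+\frac34)\le CM$. By \eqref{eq:frozen}, $x_5$ moves by at most $CY^{-37}$ on $[\tau_0,\tau_i+\frac34]$. So $\theta-x_5$ keeps its sign there and has size at least $M^{-36}/2$.

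On $J=[\tau_i+\frac14,\tau_i+\frac34]$ we also have $x_1\ge M/C$ and $\omega\le CM^{144}$. Thus $x_4'+x_4=(\theta-x_5)x_1^{216}/\omega$ has constant sign on $J$ and size at least $M^{36}/C$. Let $\phi\ge0$ be a translate of a fixed smooth bump function, supported in $J$. By \eqref{eq:load},
\begin{equation}
M^{36}/C\le\Big|\int_J\phi\,(\theta-x_5)\frac{x_1^{216}}\omega\,d\tau\Big|=\Big|\int_J(\phi-\phi')x_4\,d\tau\Big|\le CM^{1/2}. \label{eq:bump}
\end{equation}
This is impossible for $Y_0$ large. Hence $\tau_{i+1}\le\tau_i+1$.

The step from $\tau_i$ to $\tau_{i+1}$ takes at most $CM_i^{-144}$ in the original time. Since there is no escape, the induction must stop. So there is a first $i\ge1$ with $x_3(\tau_i)>M^{14}$, where $M=M_i$. Then $x_2$ reaches $M^7$ within a $\tau$-time $2M^{-7}$. Meanwhile $x_1$, which was at most $M$, increases by at most $2$. This gives a critical time of size $M^7$ and proves the claim.

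Now start with $\theta=0$ and $d=0$. At each critical time, of size $Y$, replace $\theta$ by $\theta\pm Y^{-36}$, with the sign chosen so that $|x_5-\theta|\ge Y^{-36}$. Add $\mp Y^{-36}x_1^{216}$ to the past disturbance, so that the past trajectory is unchanged. This correction is at most $CY^{-36/7}$. Continue with $d=0$ and apply the claim.

The sizes at least double. For $Y_0$ large, the changes in $\theta$ therefore sum to at most $1$, the corrections to at most $\bar d$, and the elapsed times to less than $1$. Either the state escapes at some stage, or the limits of $\theta$ and $d$ produce a trajectory that contains all the critical times. That trajectory also escapes.

3) Use an initial state of the same form, and give $\theta$ a standard normal prior independent of $w$. The critical times constructed in the claim are stopping times of the observed state. The drift is affine in $\theta$, so the posterior at such a time is normal, with inverse variance $1+\sigma^{-2}\int x_1^{432}dt$ \cite{LS}. At a critical time $t\le1$ of size $Y$, the conditional probability that $|x_5-\theta|<Y^{-36}$ is thus at most $CY^{-36+216/7}=CY^{-36/7}$.

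Noise enters the proof of the claim only in \eqref{eq:bump}, where it adds the term $\sigma\int\phi\,dw$. This term has variance at most $CM^{-144}$. So it exceeds $1$ in size with probability at most $CM^{-144}$, and otherwise the argument is unchanged.

For $Y_0$ large, all these exceptional probabilities sum to less than $0.1$. Outside the exceptional events, the state escapes by time $1$. The prior gives $[-1,1]$ a mass greater than $0.6$, so some $\theta\in[-1,1]$ has an escape probability greater than $1/2$.
\end{IEEEproof}

\subsection{The exponent $1/2$ cannot be lowered}
For $dx=(ax+bu)dt+dw$ and $r=x^2+u^2$, the optimal policy is $-\kappa(\theta)x$, where $\theta=(a,b)$ and $\kappa=(a+\sqrt{a^2+b^2})/b$. Put $D_T(\theta)=\int_0^T(u+\kappa(\theta)x)^2dt$. The following argument perturbs the plant without changing its optimal closed loop, as in \cite{Pold,SF}.

\begin{proposition}\label{prop:lower}
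No controller achieves $D_T(\theta)/\sqrt T\to0$ in probability for all $\theta$ in a neighborhood of $(0,1)$.
\end{proposition}
\begin{IEEEproof}
Suppose one does. Under $\theta$, the state differs from an Ornstein-Uhlenbeck process by a function whose squared $L^2[0,T]$ norm is at most $CD_T(\theta)$. Hence, near $(0,1)$, the event
\[
E_T(\theta)=\Big\{D_T(\theta)<\sqrt T/100,\ \int_0^Tx^2dt\ge T/3\Big\}
\]
has $\mathbb P_\theta$-probability tending to one. Let $\theta'=\theta+T^{-1/4}(\kappa(\theta),1)$. By dominated convergence and a change of variables, for large $T$ there is a $\theta$ near $(0,1)$ with $\mathbb P_\theta(E_T(\theta))\ge0.9$ and $\mathbb P_{\theta'}(E_T(\theta'))\ge0.9$.

The derivative of $\kappa$ at $(0,1)$ in the direction $(1,1)$ equals one. So $|\kappa(\theta')-\kappa(\theta)|\ge T^{-1/4}/2$, and the two events are disjoint. On the other hand, the two drifts differ by $T^{-1/4}(u+\kappa(\theta)x)$. Stop at time $T$ or when $D_t(\theta)$ reaches $\sqrt T/100$. By Girsanov's theorem, the stopped laws have relative entropy at most $1/200$. Pinsker's inequality gives $\mathbb P_{\theta'}(E_T(\theta))\ge0.85$, a contradiction.
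\end{IEEEproof}

\section{Applications}\label{sec:app}
\subsection{Systems with SOS certificates}
Suppose $k$ and $V$ are polynomials for which $\lambda-\A_\theta^kV-r(x,k)$ is SOS. Suppose also that $V$ has a positive definite leading form of degree $2l$, and that $q\ge|x|^{2l}/C-C$. Lemma \ref{le:test} applies with $W=V+C$, $D=r(x,k)$, and $\eta=1/l$. So Assumption \ref{ass:stab} holds with $\rho=1+|x|^2$, and the controller matches every such certificate, of any degree, without being given one. For a stabilizable linear plant with a positive definite quadratic $q$, the Riccati solution satisfies both Assumptions \ref{ass:stab} and \ref{ass:hjb}.

\subsection{Strict-feedback systems}
Let the drift of $x_i$ be $b_ix_{i+1}+f_i(x_1,\ldots,x_i)$, where $x_{n+1}=u$ and $b_i\ne0$. This includes the example $\dot x=\theta x^3+u$ of \cite{JJ}. Following the quartic backstepping of \cite{DK}, put $\alpha_0=0$ and
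\[
z_i=x_i-\alpha_{i-1},\qquad\alpha_i=-\operatorname{sgn}(b_i)P_iz_i,\qquad P_i=M_i(1+x_1^2+\dots+x_i^2)^{M_i}.
\]
For $k=\alpha_n$ and $U=1+\sum_iz_i^4$, Young's inequality gives
\[
\A_\theta^kU+U+|\nabla U|^2\le C+\sum_iz_i^4\big(Q_i-4|b_i|P_i\big),
\]
where $Q_i$ is a polynomial in $x_1,\ldots,x_i$ that does not depend on $M_i,\ldots,M_n$. Choose the integers $M_i$ successively so that each bracket is nonpositive. The polynomial $U$ has integer coefficients, so Assumption \ref{ass:stab} holds with $\rho=U$. Theorem \ref{thm:main} thus covers all such plants, with unknown degrees and unknown signs of the $b_i$.

\subsection{A family with no common control Lyapunov function}
For $|\theta|\le1$, consider the drift
\[
\dot x_1=x_1\big((x_2-\theta x_1)^2-1\big),\qquad\dot x_2=u.
\]
Put $z=x_2-\theta x_1$, $U_\theta=x_1^2+z^2$, and $k_\theta=\theta x_1(z^2-1)-z-x_1^2z$. Then $\A_\theta^{k_\theta}U_\theta\le-2U_\theta+C\sigma^2$. So Assumption \ref{ass:class} holds with $\rho=|x|^2$ and $c=C\sigma^2$, and Assumption \ref{ass:stab} holds with $1+U_\theta$. Theorems \ref{thm:iss} and \ref{thm:main} both apply.

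No two of these plants share a control Lyapunov function, even outside a compact set. Indeed, let $W\ge0$ be a proper $\mathcal C^1$ function. Then $\min_{x_2}W(x_1,x_2)$ has a positive derivative at arbitrarily large $x_1$. At the corresponding minimizers, $\partial_2W=0$ and $\partial_1W>0$. For $W$ to decrease there, we need $|x_2-\theta x_1|<1$, which cannot hold for two fixed values of $\theta$ when $x_1$ is large. Hence this family cannot be covered by countably many robust designs, each based on one Lyapunov function.

\section{Conclusions}\label{sec:conc}
Global adaptive optimal control of polynomial systems does not require an initial stabilizing policy, a rank condition, or noise-free dynamics. Under a stabilizability condition with a common gauge, least squares with event triggering is globally and robustly stabilizing. A single controller then attains the optimal regret exponent on all plants satisfying Assumption \ref{ass:stab}. Without a gauge, even the prevention of finite escape can be impossible.

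Several questions remain open. The gauge condition is sufficient and cannot be omitted, but we do not claim that it is necessary for a given family. The controller of Section \ref{sec:opt} searches over models and certificates, and its constants are large, so a tractable implementation is still needed. Measurement noise and dynamic uncertainties are not covered.

\appendices
\section{Proof of Lemma \ref{le:noise}}
Assume $\sigma>0$, and put $S_{s,t}=\sigma^{-1}\int_s^t\Psi^T\Sigma\,dw$. For $i=0,1,\ldots$, let $\tau_i$ be the first time at which $\tr G_{0,t}=i$, and let $\delta_i=\delta/((i+1)(i+2))$.

The quadratic variation of $v^TS_{\tau_i,t}$ is at most $|v|^2_{G_{\tau_i,t}}$. So $\exp(v^TS_{\tau_i,t}-\frac12|v|^2_{G_{\tau_i,t}})$ is a nonnegative local supermartingale on $[\tau_i,\zeta)$. Averaging over a standard normal $v$ shows that the same is true of
\[
\det(I+G_{\tau_i,t})^{-1/2}\exp\Big(\tfrac12|S_{\tau_i,t}|^2_{(I+G_{\tau_i,t})^{-1}}\Big).
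\]
This process starts at one, so it ever exceeds $1/\delta_i$ with probability at most $\delta_i$. We have $\sum_i\delta_i=\delta$, $\log\det(I+G)\le p\log(1+\tr G)$, and $i\le\tr G_{0,t}$ for $t\ge\tau_i$. Hence, with probability at least $1-\delta$,
\[
|v^TS_{\tau_i,t}|\le\Lambda_t^{1/2}|v|_{I+G_{\tau_i,t}}\qquad\text{for all }i,\ v,\text{ and }t\in[\tau_i,\zeta).
\]
Given $s\le t$, let $i=\lfloor\tr G_{0,s}\rfloor$, so that $G_{\tau_i,s}\preceq I$. Applying the last bound to both terms of $S_{s,t}=S_{\tau_i,t}-S_{\tau_i,s}$ proves the lemma.

\end{document}
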